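\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\cy}{cy}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\DMV}{DMV}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}

\title[Eventual positivity of the gamma-vector]{On the eventual positivity of the gamma-vector of symmetric edge polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
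The Ohsugi--Tsuchiya conjecture on $\gamma$-nonnegativity of symmetric edge polytopes is known to be false. We prove that it is asymptotically true in every degree: for each $k$, the entry $\gamma_k$ is positive unless the graph has bounded cyclomatic number after at most $2k-2$ of its vertices are identified. We deduce that $\gamma_k\geq 0$ for all large graphs of minimum degree at least $k$, and we determine when equality holds. For each $k$, this proves a conjecture of D'Al\`i, Juhnke-Kubitzke, K\"ohne and Venturello for all but finitely many graphs. We also construct counterexamples to $\gamma$-nonnegativity of arbitrarily high connectivity, and we determine the behavior of $\gamma_k$ for Erd\H{o}s--R\'enyi graphs in the critical regime.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{symmetric edge polytope} of a finite simple graph $G=(V,E)$ is
\[
\Pc_G=\conv(\pm(e_u-e_v)~:~uv\in E)\subseteq\R^V .
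\]
These polytopes were introduced in \cite{MHNOH}, and they also arise in the study of finite metric spaces and of the Kuramoto model (see \cite{DDM}). They are reflexive and have regular unimodular triangulations \cite{HJM}. The $h^*$-polynomial of $\Pc_G$ is therefore palindromic of degree $d=\dim\Pc_G$, and it has a unique expansion
\[
h^*(\Pc_G,t)=\sum_{k=0}^{\lfloor d/2\rfloor}\gamma_k(G)\,t^k(1+t)^{d-2k}.
\]
We put $\gamma_k(G)=0$ for $2k>d$ and write $\gamma_G(z)=\sum_k\gamma_k(G)z^k$.

Gal \cite{Gal} conjectured that flag spheres have nonnegative $\gamma$-vectors, and Choi \cite{Choi} has recently given a proof. The spheres that triangulate $\partial\Pc_G$ are usually not flag. Ohsugi and Tsuchiya \cite[Conjecture 5.11]{OT} nevertheless conjectured that $\gamma_k(G)\geq0$ for all $G$ and $k$, and they proved this for cycles, suspensions and other families. For arbitrary graphs, results have been confined to the first few entries. The number $\gamma_1(G)$ is twice the cyclomatic number $\cy(G)$. D'Al\`i, Juhnke-Kubitzke, K\"ohne and Venturello \cite{DJKV} proved that $\gamma_2(G)\geq0$ and characterized equality (see also \cite{CRV}). They conjectured a similar characterization for every $k$, and they studied fixed entries for random graphs outside the critical regime.

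The Ohsugi--Tsuchiya conjecture is false. Its extension to regular matroids was refuted in \cite{DHO}, and Ferroni \cite{Fer} then found a graph on $37$ vertices with $\gamma_{16}<0$. This leaves the question of how large the class of counterexamples is. Our main result shows that in each degree it is very small. We write $G/S$ for the simple graph obtained by identifying the vertices of $S$.

\begin{thmx}\label{thm:A}
For every $k\geq1$ there is a constant $c_k$ with the following property. If $G$ is any graph with $\gamma_k(G)\leq0$, then $\cy(G/S)\leq c_k$ for some set $S$ of at most $2k-2$ vertices. In particular, $\gamma_k(G)>0$ whenever $G$ contains $c_k+2k$ vertex-disjoint cycles.
\end{thmx}

The number $2k-2$ is optimal (Remark~\ref{rem:sharp}). Theorem~\ref{thm:structure} says more: up to bridges and the lengths of long paths of degree-two vertices, all graphs with $\gamma_k\leq0$ arise from finitely many graphs by duplicating vertices.

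Let $G_{n,k}$ be the graph obtained from $K_{k,n-k}$ by adding all edges on the side with $k$ vertices. The structure theorem gives the following extension of the main deterministic result of \cite{DJKV} to all degrees.

\begin{thmx}\label{thm:B}
For every $k\geq3$ there is an $n_k$ such that every graph $G$ with $n\geq n_k$ vertices and minimum degree at least $k$ satisfies $\gamma_k(G)\geq0$. Equality holds if and only if $K_{k,n-k}\subseteq G\subseteq G_{n,k}$.
\end{thmx}

For $n\geq n_k$ this proves the conjecture from \cite{DJKV} (Conjecture~\ref{conj} below), with $k$-connectivity weakened to a degree condition. We do not estimate $c_k$ or $n_k$, and we do not settle the conjecture for $n<n_k$. In the other direction, the index in Theorem~\ref{thm:B} cannot be raised by more than a constant factor.

\begin{thmx}\label{thm:C}
For every $k\geq2$ there are infinitely many $k$-connected graphs $G$ with $\gamma_{37k-21}(G)<0$.
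\end{thmx}

Finally, we treat the critical regime of the Erd\H{o}s--R\'enyi model, which was left as an open problem at the end of \cite{DJKV}.

\begin{thmx}\label{thm:D}
Fix $k\geq1$ and let $G\in G(n,p)$. For every function $p=p(n)$, asymptotically almost surely $\gamma_k(G)\geq0$. Suppose that $p=c/n$ for a constant $c>0$.
\begin{itemize}
\item If $c<1$, then $\gamma_G$ converges in distribution to $\prod_{\ell\geq3}\gamma_{C_\ell}^{\,Y_\ell}$, where the $Y_\ell$ are independent Poisson variables with means $c^\ell/(2\ell)$.
\item If $c\geq1$, then $\cy(G)\to\infty$ and $k!\,\gamma_k(G)/(2\cy(G))^k\to1$ in probability.
\end{itemize}
\end{thmx}

The difficulty in Theorem~\ref{thm:A} is that $\gamma_k$ is an alternating sum whose terms, for sparse graphs, can all have the same order of magnitude. We use two tools. The first expresses the part of $\gamma_k$ of order $|E|^k$ as a sum of nonnegative terms. Here the nonnegativity comes from the theorems of Bihan \cite{Bih} and Jochemko--Sanyal \cite{JS} on discrete mixed volumes. This part vanishes only if, after a simple reduction, almost all edges are incident with vertices attached to a few small sets. The second tool shows that such vertices have the effect of contracting these sets and shifting the index of the $\gamma$-vector. We then pass to the contracted graph, which lives on a smaller scale, and repeat.

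Section~\ref{sec:prel} collects background. Section~\ref{sec:pos} develops the two tools and proves Theorem~\ref{thm:A}. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in Section~\ref{sec:conj}, and Theorem~\ref{thm:D} in Section~\ref{sec:random}.

\section{Preliminaries}\label{sec:prel}

\subsection{Graphs}
All graphs are finite and simple. When vertices are identified, loops are deleted and parallel edges are merged. We write $N(v)$ for the neighborhood of $v$ and $C_\ell$ for the cycle of length $\ell$. A graph $G=(V,E)$ with $c$ components has $\cy(G)=|E|-|V|+c$ and $\dim\Pc_G=|E|-\cy(G)$. An \emph{arc} is an ordered pair $(u,v)$ with $uv\in E$, and we identify it with the vector $e_u-e_v$.

\subsection{Lattice polytopes}
The \emph{Euler characteristic} $\chi$ is the linear functional on the span of the indicator functions of polytopes in $\R^n$ with $\chi(\one_P)=1$ for every nonempty polytope $P$; see \cite[Section I.7]{Bar}.

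The \emph{discrete mixed volume} of lattice polytopes $P_1,\dots,P_r\subseteq\R^n$ is
\[
\DMV(P_1,\dots,P_r)=\sum_{I\subseteq[r]}(-1)^{r-|I|}\Big|\Z^n\cap\sum_{i\in I}P_i\Big|,
\]
where the empty Minkowski sum is $\{0\}$.

\begin{theorem}[{\cite{Bih}, \cite[Corollary 1.2]{JS}}]\label{thm:DMV}
If $P_i\subseteq P_i'$ are lattice polytopes for $1\leq i\leq r$, then $0\leq\DMV(P_1,\dots,P_r)\leq\DMV(P_1',\dots,P_r')$.
\end{theorem}

We will apply this to the simplices $\pm\Delta_K$, where $\Delta_K=\conv(e_u:u\in K)$.

\subsection{Growth series of symmetric edge polytopes}
For a vector $x$ in the lattice generated by the arcs of $G$, let $\|x\|$ be the least number of arcs, with repetitions, whose sum is $x$. The \emph{growth series} of $G$ is $\Gamma_G=\sum_xt^{\|x\|}$. We work with formal power series in any of the three variables
\[
t,\qquad \lambda=\frac{t}{1-t},\qquad z=\frac{t}{(1+t)^2}=\frac{\lambda(1+\lambda)}{(1+2\lambda)^2}.
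\]
Note that $1+2\lambda=(1+t)/(1-t)=(1-4z)^{-1/2}$. Since $\Pc_G$ is reflexive, every unimodular triangulation $\Delta$ of $\partial\Pc_G$ satisfies
\[
\Gamma_G=\sum_{F\in\Delta}\lambda^{|F|}=\frac{h^*(\Pc_G,t)}{(1-t)^d}
\]
(compare \cite{ABHPS}). Hence
\begin{equation}\label{eq:gamma}
\gamma_G(z)=\frac{\Gamma_G}{(1+2\lambda)^d}.
\end{equation}
In particular $\gamma_0(G)=1$ and $\gamma_1(G)=2\cy(G)$. Both $\Gamma_G$ and $\gamma_G$ are multiplicative over blocks, so adding or deleting a bridge does not change $\gamma_G$.

\begin{lemma}\label{lem:short}
Let $G'$ be the union of the cycles of $G$ of length at most $2k$. Then
\[
\gamma_G(z)\equiv(1-4z)^{-(\cy(G)-\cy(G'))/2}\,\gamma_{G'}(z)\pmod{z^{k+1}}.
\]
\end{lemma}

\begin{proof}
Order the edges. By \cite[Proposition 3.8]{HJM}, $\partial\Pc_G$ has a unimodular triangulation whose non-faces are generated by the pairs of opposite arcs, the $j$-subsets of directed $(2j-1)$-cycles, and the $j$-subsets of directed $2j$-cycles that avoid the smallest edge of the cycle. Cycles longer than $2k$ do not affect faces with at most $k$ elements. Thus $\Gamma_G\equiv(1+2\lambda)^{|E(G)|-|E(G')|}\Gamma_{G'}$ modulo $\lambda^{k+1}$, and \eqref{eq:gamma} gives the claim.
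\end{proof}

We also need a more flexible version of this triangulation, phrased in terms of Lipschitz polytopes (compare \cite{GP}). Let $G=(V,E)$ be connected. A \emph{length function} assigns to the arcs real numbers $\ell_{uv}$ that are linearly independent over $\Q$ and satisfy $|\ell_{uv}-1|<1/|V|$. It defines the polytope
\[
Q(G,\ell)=\{y\in\R^V/\R(1,\dots,1)~:~y_u-y_v\leq\ell_{uv}\text{ for all arcs }(u,v)\}.
\]
A set of arcs is \emph{tight} if some point of $Q(G,\ell)$ attains equality in all the corresponding inequalities. A tight set contains no two opposite arcs, and by linear independence it is a forest.

\begin{lemma}\label{lem:tight}
For every length function, $\Gamma_G=\sum_{F\text{ tight}}\lambda^{|F|}$.
\end{lemma}

\begin{proof}
Given a lattice vector $x$, minimize the cost $\sum_a\ell_a\varphi_a$ over all $\varphi\geq0$ with $\sum_a\varphi_aa=x$. By linear programming duality, $\varphi$ is optimal if and only if its support is tight. A flow supported on a given forest is determined by $x$ and is integral. Applying this to the average of two optimal flows, we see that the optimal flow $\varphi$ is unique and integral.

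We claim that $\sum_a\varphi_a=\|x\|$. Otherwise some feasible $\varphi'$ has a smaller sum. Decompose $\varphi'-\varphi$ into flows along cycles, without cancellation. One of these decreases more arcs than it increases. As it has at most $|V|$ arcs, adding a small multiple of it to $\varphi$ lowers the cost, a contradiction.

Hence the vectors $x$ correspond bijectively to positive integer functions on tight sets, and $\|x\|$ is the sum of the function.
\end{proof}

\section{\texorpdfstring{Positivity of $\gamma_k$}{Positivity of gamma-k}}\label{sec:pos}

In this section we prove Theorem~\ref{thm:A}. A graph is called \emph{$k$-reduced} if it is connected, has minimum degree at least $2$, and every connected set of vertices of degree $2$ has at most $2k+1$ elements. We will describe the $k$-reduced graphs with $\gamma_k\leq0$ in the following terms.

\begin{definition}
A \emph{grouping} of a connected graph $G$ is a possibly empty family $\pi=\{S_1,\dots,S_p\}$ of disjoint vertex sets, each with at least two elements. We write $S=\bigcup_iS_i$, and $G/\pi$ for the graph in which each $S_i$ is identified to one vertex.
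\begin{itemize}
\item The \emph{rank} of $\pi$ is $\rho=|S|-p$. Thus $|S|\leq2\rho$.
\item A vertex $v\notin S$ is \emph{absorbed} if $N(v)\subseteq S_i$ for some $i$. Its \emph{type} is $N(v)$.
\item $M(\pi)$ is one plus the number of edges not incident with an absorbed vertex.
\item $\mu(\pi)$ is the largest integer $\mu\geq0$ such that, for each $i$, the subsets of $S_i$ that are the type of at least $\mu$ absorbed vertices form a connected hypergraph on $S_i$. We set $\mu(\emptyset)=\infty$.
\end{itemize}
\end{definition}

Absorbed vertices are pairwise non-adjacent. They are leaves of $G/\pi$, so they do not affect $\gamma_{G/\pi}$. The main result of this section is the following.

\begin{theorem}\label{thm:structure}
For every $k\geq1$ there is a constant $M_k$ such that every $k$-reduced graph $G$ with $\gamma_k(G)\leq0$ has a grouping $\pi$ of rank $\rho<k$ with
\[
M(\pi)\leq M_k,\qquad\mu(\pi)\geq3,\qquad\gamma_{k-\rho}(G/\pi)\leq0 .
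\]
\end{theorem}

The proof combines Propositions~\ref{prop:contract} and~\ref{prop:dichotomy} below.

\subsection{Contracting a grouping}
Let $\pi$ be a grouping of rank $\rho$ of a connected graph $G$, and put $M=M(\pi)$. Choose one absorbed vertex of each type that occurs, and let $I$ be the set of all other absorbed vertices. The graph $G_0=G\setminus I$ is connected and has $O_\rho(M)$ edges. For $W\subseteq I$, let $G_W$ be the subgraph of $G$ induced on $V(G_0)\cup W$, and define
\begin{equation}\label{eq:mobius}
g_W=\sum_{W'\subseteq W}(-1)^{|W\setminus W'|}\gamma_{G_{W'}},\qquad\text{so that}\qquad\gamma_G=\sum_{W\subseteq I}g_W .
\end{equation}
We call $W$ \emph{free} if one can choose a two-element subset of $N(w)$ for each $w\in W$ so that these pairs are the $|W|$ edges of a forest on $S$. The pairs need not be edges of $G$. A free set has at most $\rho$ elements.

\begin{lemma}\label{lem:gW}
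Let $W\subseteq I$.
\begin{itemize}
\item[(i)] If $W$ is not free, then $g_W=0$.
\item[(ii)] If $W$ is free and $i\geq|W|$, then $[z^i]g_W=O_{\rho,i}(M^{i-|W|})$.
\item[(iii)] If $W$ is free and $|W|=\rho$, then $g_W=b_Wz^\rho\gamma_{G/\pi}$ for an integer $b_W\geq1$.
\end{itemize}
\end{lemma}

\begin{proof}
We first derive a formula for $g_W$. Take $\varepsilon>0$ with $(2\rho+2)\varepsilon<1/|V(G)|$. Choose a length function on $G_W$ with values in $(1,1+\varepsilon)$ on the arcs of $G_0$ and in $(1+\varepsilon,1+2\varepsilon)$ on all other arcs. Put $Q_0=Q(G_0,\ell)$. For a set $F$ of arcs of $G_0$, let $Q_F$ be the possibly empty face of $Q_0$ on which the inequalities of $F$ are equalities.

The extensions of a point $y\in Q_0$ to $Q(G_W,\ell)$ are given by the separate conditions
\begin{equation}\label{eq:interval}
\max_{u\in N(w)}(y_u-\ell_{uw})\leq y_w\leq\min_{u\in N(w)}(y_u+\ell_{wu})\qquad(w\in W).
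\end{equation}
Any $u,u'\in N(w)$ have a common neighbor in $G_0$, so $y_u-y_{u'}<2+2\varepsilon$. Hence each interval \eqref{eq:interval} has positive length.

For $\emptyset\neq U\subseteq N(w)$, let $L^+_{w,U}$ be the polyhedron of all $y$ for which every $u\in U$ attains the minimum in \eqref{eq:interval}. Define $L^-_{w,U}$ in the same way using the maximum. A tight set of $G_W$ consists of a set $F$ of arcs of $G_0$ and, for each $w$, either nothing or a sign and a set $U$. The only condition is that $Q_F$ and the selected polyhedra have a common point. By Lemma~\ref{lem:tight},
\[
\Gamma_{G_W}=\sum_F\lambda^{|F|}\,\chi\Big(\one_{Q_F}\prod_{w\in W}\Big(1+\sum_{\pm,\,U\neq\emptyset}\lambda^{|U|}\one_{L^\pm_{w,U}}\Big)\Big).
\]
For either sign, inclusion--exclusion gives $\sum_{U\neq\emptyset}(-1)^{|U|-1}\one_{L^\pm_{w,U}}=1$. We use this to eliminate the terms with $|U|=1$. The factor belonging to $w$ becomes
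\[
(1+2\lambda)\Big(1+\sum_{\pm,\,|U|\geq2}q_{|U|}\one_{L^\pm_{w,U}}\Big),\qquad\text{where}\quad q_r=\frac{\lambda^r+(-1)^r\lambda}{1+2\lambda}.
\]
The same computation applies to every $W'\subseteq W$ with the restricted lengths. With $d_0=|V(G_0)|-1$, equations \eqref{eq:gamma} and \eqref{eq:mobius} therefore give
\begin{equation}\label{eq:gW}
g_W=\sum_{(\sigma_w,U_w)_{w\in W}}\Big(\prod_{w\in W}q_{|U_w|}\Big)\frac{Z(L)}{(1+2\lambda)^{d_0}},\qquad Z(L)=\sum_{F:\,Q_F\cap L\neq\emptyset}\lambda^{|F|}.
\end{equation}
Here the $\sigma_w$ are signs, $|U_w|\geq2$, and $L=\bigcap_wL^{\sigma_w}_{w,U_w}$.

(i) If $Z(L)\neq0$, then the edges $wu$ with $w\in W$ and $u\in U_w$ support a tight set, so they form a forest. Choosing two elements of each $U_w$ shows that $W$ is free. This forest on $W\cup S$ has at least $p$ components, so we also obtain
\begin{equation}\label{eq:rank}
\sum_{w\in W}(|U_w|-1)\leq\rho .
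\end{equation}

(ii) The sum \eqref{eq:gW} has $O_\rho(1)$ terms, and each $q_r$ is a fixed series divisible by $z$. The coefficients of $z^h$ in $Z(L)$ and in $(1+2\lambda)^{-d_0}$ are $O_{\rho,h}(M^h)$. This gives the bound.

(iii) Consider a nonzero term of \eqref{eq:gW}. By \eqref{eq:rank} all $U_w$ are pairs, and they form a spanning tree on each $S_i$. The equations of $L$ therefore fix all differences $y_u-y_{u'}$ inside each $S_i$, at values of modulus at most $\rho\varepsilon$. The conditions defining $L$ involve only these differences, so $L$ is the whole affine subspace on which they take these values.

On $L$ we can thus write $y_u=\bar y_{\bar u}+\delta_u$. Here $\bar u$ is the image of $u$ in $G_0/\pi$, and $\delta_u$ is an integer combination of lengths of arcs at $W$, with $|\delta_u|\leq\rho\varepsilon$. An arc $(u,v)$ of $G_0$ imposes the inequality
\[
\bar y_{\bar u}-\bar y_{\bar v}\leq\ell_{uv}-\delta_u+\delta_v .
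\]
If $\bar u=\bar v$, this is always strict. The right-hand sides are linearly independent over $\Q$. Among arcs with the same image, only the one with the smallest right-hand side can give an equality, and these smallest values form a length function on $G_0/\pi$. By Lemma~\ref{lem:tight}, $Z(L)=\Gamma_{G_0/\pi}$. Since $q_2=z(1+2\lambda)$ and $\dim\Pc_{G_0/\pi}=d_0-\rho$, the term equals $z^\rho\gamma_{G_0/\pi}=z^\rho\gamma_{G/\pi}$.

It remains to find one nonzero term. As $g_W$ does not depend on the lengths, we may choose them as we like. Fix pairs $U_w$ showing that $W$ is free, and put $\eta=\varepsilon/(2\rho+2)$. Choose $\ell_{wu}<1+\varepsilon+\eta$ for $u\in U_w$, and $\ell_{wu}>1+3\varepsilon/2$ for $u\in N(w)\setminus U_w$. Consider the affine subspace on which, for each $w$, the two values $y_u+\ell_{wu}$ with $u\in U_w$ agree. There the differences inside each $S_i$ are at most $\rho\eta$. Since $(\rho+1)\eta=\varepsilon/2$, the minimum in \eqref{eq:interval} is attained on $U_w$. So this subspace is $L=\bigcap_wL^+_{w,U_w}$, and the computation above gives $Z(L)=\Gamma_{G_0/\pi}\neq0$.
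\end{proof}

\begin{proposition}\label{prop:contract}
Suppose that $\mu=\mu(\pi)\geq\max(M,2\rho)$. Then there is an integer $B\geq1$ such that, for every $j\geq0$,
\[
\gamma_{\rho+j}(G)=B\Big(\gamma_j(G/\pi)+O_{\rho,j}\big(M^{j+1}/\mu\big)\Big).
\]
\end{proposition}

\begin{proof}
For $\rho=0$ take $B=1$. Otherwise, let $a_r$ be the number of free $r$-subsets of $I$. If $r<\rho$, the forest of a free $r$-set $W$ fails to connect some $S_i$. Some type with at least $\mu$ vertices then meets two components of this forest. At least $\mu-1-r\geq\mu/2$ vertices of that type lie in $I\setminus W$, and each of them extends $W$ to a free set. Hence $(r+1)a_{r+1}\geq\mu a_r/2$. It follows that $a_\rho\geq1$ and $a_r=O_\rho(a_\rho\mu^{r-\rho})$.

Let $B\geq a_\rho$ be the sum of the numbers $b_W$ over the free $\rho$-sets. By \eqref{eq:mobius} and Lemma~\ref{lem:gW},
\[
\gamma_{\rho+j}(G)-B\gamma_j(G/\pi)=\sum_{r<\rho}O\big(a_rM^{\rho+j-r}\big)=BM^j\sum_{r<\rho}O\big((M/\mu)^{\rho-r}\big).
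\]
Since $M\leq\mu$, the claim follows.
\end{proof}

\subsection{The leading term}
Let $H$ be a connected graph with $m$ edges, and let $T$ be a nonempty set of vertices. Let $R$ be the set of vertices outside $T$ with a neighbor in $T$, and put $K_v=N(v)\cap T$ for $v\in R$. For each vertex outside $T\cup R$ choose a \emph{parent}, that is, a neighbor closer to $T$. The edges not contained in $T$ fall into three classes:
\begin{itemize}
\item \emph{spokes}, which join $R$ to $T$;
\item \emph{parent edges}, which join a vertex to its parent;
\item \emph{extra edges}, which are all the others.
\end{itemize}
We use the same names for arcs. Let $X_i$ be the number of vectors that are sums of $i$ vertex-disjoint extra arcs, and let
\[
D_i=\sum_{W\subseteq R,\ |W|=i}\ \sum_{\sigma\in\{\pm1\}^W}\DMV(\sigma_v\Delta_{K_v}:v\in W).
\]
Then $X_0=D_0=1$, and $D_i\geq0$ by Theorem~\ref{thm:DMV}.

\begin{lemma}\label{lem:leading}
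Let $0<\varepsilon\leq1$. Suppose that $|T|^2\leq\varepsilon m$ and that every vertex outside $T$ has degree at most $\varepsilon m/|T|$. Then
\[
\gamma_j(H)=\sum_{i=0}^jD_iX_{j-i}+O_j(\varepsilon m^j).
\]
\end{lemma}

\begin{proof}
The ends of an arc that lie outside $T$ are its \emph{outer ends}. The \emph{anchor} of a spoke is its outer end, and the anchor of a parent arc is the end farther from $T$. Extra arcs have no anchor. A multiset of arcs is \emph{spread} if
\begin{itemize}
\item none of its arcs lies inside $T$,
\item no two of its arcs share an outer end, and
\item no anchor of one of its arcs is adjacent to an outer end of another.
\end{itemize}
There are at most $\varepsilon m$ arcs inside $T$, and $O(\varepsilon m^2)$ pairs of arcs share an outer end. A vertex anchors at most $2|T|$ arcs, so the number of pairs violating the last condition is at most
\[
\sum_v2|T|\cdot\deg(v)\cdot\frac{2\varepsilon m}{|T|}=8\varepsilon m^2 .
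\]
Hence, for $i\leq j$, only $O(\varepsilon m^i)$ multisets of $i$ arcs are not spread.

A \emph{pattern} consists of a set $W\subseteq R$ with signs $\sigma\in\{\pm1\}^W$, a lattice point $s$ of $\sum_{v\in W}\sigma_v\Delta_{K_v}$, a set $P$ of parent arcs, and a vector $x_0$ that is a sum of $h$ disjoint extra arcs for some $h$. Its \emph{size} is $|W|+|P|+h$, and its \emph{value} is
\[
x=s-\sum_{v\in W}\sigma_ve_v+\sum_{a\in P}a+x_0 .
\]
By the integrality of network flows, $s=\sum_{v\in W}\sigma_ve_{u_v}$ for some $u_v\in K_v$. So the pattern is \emph{realized} by a set of arcs with sum $x$: the spokes $\sigma_v(e_{u_v}-e_v)$, the arcs of $P$, and $h$ disjoint extra arcs. A set of arcs realizes at most one pattern, and every spread set realizes one. Whether a realization is spread depends only on the pattern, so we may speak of spread patterns.

We claim that the value $x$ of a spread pattern of size $i$ has $\|x\|=i$ and determines the pattern. The set $Y$ of outer ends is the support of $x$ outside $T$. Put $y_v=x_v$ on $W$, $y_v=x_v/2$ on $Y\setminus W$, and $y_v=0$ elsewhere. No vertex of $W$ has a neighbor in $Y$, so $|y_u-y_v|\leq1$ on all edges. Since $\langle y,x\rangle=i$, we get $\|x\|=i$.

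Next, $W$ is the set of isolated vertices of the induced subgraph $H[Y]$, and $\sigma$ and $s$ can be read off from $x$. The parent edge of a vertex $v$ is used by $P$ if and only if $v\in Y$ and its parent is its only neighbor in $Y$. The orientation of this edge is given by $x_v$. This determines $P$, and then $x_0$, which proves the claim.

All but $O(\varepsilon m^i)$ vectors of norm $i$ are sums of spread sets of $i$ arcs, and all but $O(\varepsilon m^i)$ patterns of size $i$ are spread. So $[t^i]\Gamma_H$ is the number of patterns of size $i$, up to an error $O(\varepsilon m^i)$.

For series whose $i$-th coefficient is $O(m^i)$, write $\approx$ if the $i$-th coefficients differ by $O(\varepsilon m^i)$ for all $i\leq j$. This relation respects products. By M\"obius inversion, the number of choices of $s$ is the sum of $\DMV(\sigma_v\Delta_{K_v}:v\in W')$ over $W'\subseteq W$. If $m_P$ denotes the number of parent edges, counting patterns therefore gives
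\[
\Gamma_H\approx\Big(\sum_iD_it^i(1+2t)^{|R|-i}\Big)(1+t)^{2m_P}\sum_hX_ht^h .
\]
We have $d=|T|-1+|R|+m_P$ and $1\leq|T|\leq\varepsilon m$. Hence, for $i\leq j$,
\[
(1+2t)^{|R|-i}(1+t)^{2m_P}\Big(\frac{1-t}{1+t}\Big)^d\approx e^{2(|R|-i+m_P-d)t}\approx1 .
\]
By \eqref{eq:gamma} we obtain $\gamma_H\approx(\sum_iD_it^i)(\sum_hX_ht^h)$. Passing from $t$ to $z$ changes the $j$-th coefficient by $O(m^{j-1})$, which is $O(\varepsilon m^j)$.
\end{proof}

We now determine when this leading term can vanish. Asymptotic notation refers to a sequence of graphs, whose index we suppress.

\begin{proposition}\label{prop:dichotomy}
Fix $j,k\geq1$. Consider a sequence of connected graphs $H$ with $m\to\infty$ edges, together with vertex sets $T_0$ of bounded size. Suppose that all vertices outside $T_0$ have degree at least $2$. Suppose also that every connected set of vertices of degree $2$ that avoids $T_0$ and its neighbors has at most $2k+1$ elements. Then, along a subsequence, one of the following holds.
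\begin{itemize}
\item[(a)] $\gamma_j(H)\geq cm^j$ for a constant $c>0$.
\item[(b)] $H$ has a grouping of rank less than $j$ and a set $A'$ of absorbed vertices, disjoint from $T_0$, such that all but $o(m)$ edges meet $A'$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $d_1\geq d_2\geq\cdots$ be the degrees of $H$. Their sum is $2m$, so comparison with the harmonic series gives an index $i\leq m^{1/3}$ with $id_i\leq6m/\log m$. Let $T$ consist of $T_0$ and the $i$ vertices of largest degree. Then Lemma~\ref{lem:leading} applies with $\varepsilon=O(1/\log m)$.

Assume that (a) holds along no subsequence. All terms of the sum in Lemma~\ref{lem:leading} are nonnegative, so
\[
X_j=o(m^j)\qquad\text{and}\qquad D_j=o(m^j).
\]

{\sf Step 1: extra edges.} Let $m_X$ be their number. There are $(2m_X)^j-o(m^j)$ sequences of $j$ disjoint extra arcs, and at most $(j!)^2$ of them have the same sum. Hence $m_X=o(m)$.

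{\sf Step 2: parent edges.} Let $U=V(H)\setminus(T\cup R)$, so that $m_P=|U|$, and let $e$ be the number of edges between $U$ and $R$. At most $|U|+m_X$ edges meet $U$. Hence
\[
e+\sum_{v\in U}(\deg(v)-2)\leq2m_X .
\]
It follows that $e$ and the degrees of the vertices of $U$ of degree at least $3$ sum to at most $6m_X$. Each component of the subgraph induced by the remaining vertices of $U$ is joined to $R$ or to one of these vertices. So there are at most $6m_X$ such components, each with at most $2k+1$ vertices. Thus $m_P=O(m_X)=o(m)$.

{\sf Step 3: vertices with many spokes.} Put $\Lambda=2^{j+1}j!$. Suppose that $|W|=j$ and $|K_v|\geq\Lambda$ for all $v\in W$, and write $\Pi=\prod_{v\in W}|K_v|$. The sum $\sum_{v\in W}\Delta_{K_v}$ has at least $\Pi/j!$ lattice points, and each proper subsum has at most $\Pi/\Lambda$. Hence $\DMV(\Delta_{K_v}:v\in W)\geq\Pi/(2\,j!)$. Since $|K_v|\leq|T|=o(m)$, summing over $W$ gives
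\[
D_j\geq\frac1{2(j!)^2}\Big(\sum_{|K_v|\geq\Lambda}|K_v|\Big)^j-o(m^j).
\]
So only $o(m)$ spokes are incident with vertices $v\in R$ that have $|K_v|\geq\Lambda$.

Let $R'$ be the set of $v\in R$ with $N(v)\subseteq T$ and $\deg(v)<\Lambda$. By Steps 1 and 2, only $o(m)$ vertices of $R$ have a neighbor outside $T$. Together with Step 3, this shows that all but $o(m)$ edges meet $R'$.

{\sf Step 4: the grouping.} Consider forests on the vertex set $T$ with fewer than $j$ edges, not necessarily edges of $H$. A vertex of $R'$ \emph{crosses} such a forest if it has neighbors in two different components. Let $\beta$ be the least number of crossing vertices of any such forest.

Starting from the empty forest, repeatedly choose a new crossing vertex and add a pair of its neighbors that joins two components. If $\beta\geq j$, then $j$ such steps produce at least $(\beta-j)^j/j!$ sets $W\subseteq R'$ of size $j$. For each of them, the simplices $\Delta_{K_v}$ contain the $j$ segments given by the edges of a forest. A sum of $h$ of these segments has $2^h$ lattice points, so their discrete mixed volume is $1$. By Theorem~\ref{thm:DMV}, $D_j\geq(\beta-j)^j/j!$. Hence $\beta=o(m)$.

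The nontrivial components of a minimizing forest form a grouping of rank less than $j$. It absorbs every non-crossing vertex of $R'$, because these vertices have degree at least $2$. Taking them as $A'$ gives (b).
\end{proof}

\subsection{Combining the scales}
We can now prove the structure theorem.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Suppose that no constant works. Then there is a sequence of $k$-reduced graphs $G$ with $\gamma_k(G)\leq0$ whose $\nu$-th member fails the conclusion for $M_k=\nu$.

Call a sequence of groupings $\pi$ of these graphs \emph{dominant} if $\mu(\pi)/M(\pi)\to\infty$. The empty groupings are dominant. Let $\rho\leq k$ be maximal such that some subsequence has dominant groupings of rank $\rho$, and pass to this subsequence. Put $j=k-\rho$ and $M=M(\pi)$. By Proposition~\ref{prop:contract},
\begin{equation}\label{eq:key}
\gamma_j(G/\pi)\leq o(M^j).
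\end{equation}
Since $\gamma_0=1$, we have $j\geq1$. If $M$ is bounded along a subsequence, then the integer $\gamma_j(G/\pi)$ is eventually at most $0$, and $\pi$ satisfies the conclusion of the theorem. This contradicts the choice of the sequence. So $M\to\infty$.

Let $A$ be the set of absorbed vertices, let $H=(G\setminus A)/\pi$, and let $T_0$ consist of the images of the sets $S_i$. The graph $H$ is connected and has $m=\Theta(M)$ edges, because $|S|\leq2k$. A vertex of $H$ outside $T_0$ has degree at least $2$, since it has degree at least $2$ in $G$ and is not absorbed. Vertices that are neither in $T_0$ nor adjacent to it have the same neighbors as in $G$. Thus Proposition~\ref{prop:dichotomy} applies. As $\gamma_H=\gamma_{G/\pi}$, alternative (a) contradicts \eqref{eq:key}. So (b) holds along a subsequence, with a grouping $\pi'$ of $H$ and a set $A'$.

In $G$, the neighborhoods of the vertices of $A'$ lie in the preimage of $\bigcup\pi'$. This set has bounded size and is disjoint from $A\cup A'$. So there are boundedly many such neighborhoods. After passing to a subsequence, each of them belongs either to $o(M)$ or to at least $cM$ vertices of $A'$, where $c>0$ is a constant. Call those of the second kind \emph{frequent}. Since almost all edges of $H$ meet $A'$, there is a frequent neighborhood.

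Let $\pi^+$ be the family of connected components of the hypergraph formed by the sets $S_i$ and the frequent neighborhoods. A frequent neighborhood has at least two elements and lies in no $S_i$, so the rank of $\pi^+$ exceeds $\rho$. Contracting first $\pi$ and then $\pi'$ sends each member of $\pi^+$ to one vertex, so the rank is less than $\rho+j=k$.

The grouping $\pi^+$ absorbs $A$ and all vertices of $A'$ with a frequent neighborhood. Therefore
\[
M(\pi^+)=o(M)\qquad\text{and}\qquad\mu(\pi^+)\geq\min(\mu(\pi),cM).
\]
So the groupings $\pi^+$ are dominant, and along a subsequence their rank is constant. This contradicts the maximality of $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\gamma_k(G)\leq0$. Joining components by bridges preserves $\gamma_G$ and does not decrease $\cy(G/S)$, so we may assume that $G$ is connected. If $G$ is a tree, take $S=\emptyset$.

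Otherwise, delete leaves as long as possible. Then, as long as there is a connected set of $2k+2$ vertices of degree $2$, contract an edge inside it. These operations change neither the cyclomatic number nor the union of the cycles of length at most $2k$. By Lemma~\ref{lem:short}, the resulting $k$-reduced graph $\widetilde G$ has $\gamma_k(\widetilde G)=\gamma_k(G)$.

Let $\pi$ be the grouping of $\widetilde G$ given by Theorem~\ref{thm:structure}, with union $S$ and absorbed set $A$. Then $|S|\leq2k-2$, and all vertices of $S$ have degree at least $3$ because $\mu(\pi)\geq3$. The graph $G$ is recovered from $\widetilde G$ by subdividing edges whose ends both have degree $2$, and then attaching trees. The subdivided edges do not meet $A$. Hence $\cy(G\setminus A)\leq M_k$, and no vertex of $A$ lies on a cycle of $G/S$. Identifying two vertices raises the cyclomatic number by at most one, so $\cy(G/S)\leq M_k+2k$. We take this number as $c_k$.

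For the last assertion, $S$ meets at most $2k-2$ cycles of a vertex-disjoint family, and the other cycles survive in $G/S$.
\end{proof}

\begin{remark}\label{rem:sharp}
The disjoint union $G$ of $k-1$ copies of $K_{2,r}$ has $\gamma_G=(1+2(r-1)z)^{k-1}$, and so $\gamma_k(G)=0$. If $S$ has bounded size and misses one of the $2k-2$ vertices of degree $r$, then $\cy(G/S)\to\infty$ as $r\to\infty$. Hence the bound on $|S|$ in Theorem~\ref{thm:A} cannot be lowered.
\end{remark}

\section{On a conjecture of D'Al\`i, Juhnke-Kubitzke, K\"ohne and Venturello}\label{sec:conj}

The following conjecture closes Section 3 of \cite{DJKV}, where the case $k=2$ is proved.

\begin{conjecture}\label{conj}
For a $k$-connected graph $G$ on $n\geq2k+1$ vertices, the equality $\gamma_k(G)=0$ holds exactly when $K_{k,n-k}\subseteq G\subseteq G_{n,k}$.
\end{conjecture}

We can prove one implication for all $n$.

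\begin{proposition}\label{prop:if}
If $n>k\geq2$ and $K_{k,n-k}\subseteq G\subseteq G_{n,k}$, then $\gamma_G$ has degree less than $k$.
\end{proposition}

\begin{proof}
Let $S$ be the side with $k$ vertices, and take $\pi=\{S\}$. The graph $G_0$ has $k+1$ vertices. By Lemma~\ref{lem:gW}(i), only sets $W$ with $|W|\leq k-1$ contribute to \eqref{eq:mobius}. So $\gamma_G$ is a linear combination of $\gamma$-polynomials of graphs with at most $2k$ vertices, and these have degree less than $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $n_k=2M_k+2k$, and suppose that $\gamma_k(G)\leq0$. By Proposition~\ref{prop:if}, it suffices to show that $K_{k,n-k}\subseteq G\subseteq G_{n,k}$.

Assume first that $G$ is connected. As $k\geq3$, it is $k$-reduced, so Theorem~\ref{thm:structure} provides a grouping $\pi$ of rank less than $k$. Fewer than $n_k$ vertices are not absorbed. Hence there is an absorbed vertex, and its type has at least $k$ elements. This forces $\pi=\{S\}$ with $|S|=k$, so the rank is $k-1$.

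Theorem~\ref{thm:structure} now gives $2\cy(G/S)=\gamma_1(G/S)\leq0$, so $G/S$ is a tree. After the absorbed vertices are deleted from it, every vertex other than the image of $S$ has degree at least $2$. Such a tree is a single vertex. Thus all vertices outside $S$ are absorbed, and each of them is adjacent to all of $S$, as required.

If $G$ were disconnected, we could connect it by bridges and apply the above. This is impossible, since the graphs between $K_{k,n-k}$ and $G_{n,k}$ have no bridge.
\end{proof}

Proposition~\ref{prop:contract} also transfers negative entries from small graphs to highly connected ones.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\Theta$ consist of two vertices joined by five internally disjoint paths of length $8$. It has $37$ vertices, and $\gamma_{16}(\Theta)=-9799680$ by \cite[Corollary 2.2]{Fer}.

Replace each vertex $v$ of $\Theta$ by a set $S_v$ of $k$ vertices, and each edge $uv$ by a complete bipartite graph between $S_u$ and $S_v$. For each $v$, add $\mu$ new vertices with neighborhood $S_v$. The resulting graph $G$ is $k$-connected, because deleting fewer than $k$ vertices leaves a vertex in every $S_v$.

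The grouping $\pi=\{S_v:v\in V(\Theta)\}$ has rank $37(k-1)$ and satisfies $\mu(\pi)=\mu$, while $M(\pi)$ does not depend on $\mu$. The graph $G/\pi$ is $\Theta$ with leaves attached. By Proposition~\ref{prop:contract},
\[
\gamma_{37k-21}(G)=B\big(\gamma_{16}(\Theta)+O_k(1/\mu)\big),
\]
and this is negative for all large $\mu$.
\end{proof}

\section{Erd\H{o}s--R\'enyi random graphs in the critical regime}\label{sec:random}

We abbreviate ``asymptotically almost surely'' to a.a.s., and we use three standard facts about $G\in G(n,p)$; see \cite{Bol}.
\begin{itemize}
\item[(R1)] If $np$ is bounded and $L$ is fixed, then a.a.s.\ the cycles of length at most $L$ are pairwise vertex-disjoint.
\item[(R2)] If $p=c/n$, then the numbers of cycles of lengths $3,\dots,L$ converge jointly to independent Poisson variables with means $c^\ell/(2\ell)$.
\item[(R3)] If $p=c/n$ with $c<1$, then a.a.s.\ every component contains at most one cycle.
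\end{itemize}
We also recall from \cite[Section 5.3]{OT} that $\gamma_{C_\ell}(z)=\sum_{i<\ell/2}\binom{2i}{i}z^i$.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Suppose first that $np$ is bounded. By (R1) and Lemma~\ref{lem:short}, a.a.s.\ $\gamma_G$ agrees modulo $z^{k+1}$ with a product of $\cy(G)$ factors, each of which is $(1-4z)^{-1/2}$ or some $\gamma_{C_\ell}$. Every factor lies coefficientwise between $1+2z$ and $(1-4z)^{-1/2}$. Hence a.a.s.
\begin{equation}\label{eq:sandwich}
2^k\binom{\cy(G)}{k}\leq\gamma_k(G)\leq4^k\binom{\cy(G)/2+k-1}{k}.
\end{equation}

The series $\sum_\ell1/(2\ell)$ diverges. So (R1) and (R2) show that the maximum number of vertex-disjoint cycles in $G(n,1/n)$ tends to infinity in probability. By monotonicity the same holds whenever $np\geq1$. If $np\to\infty$, Theorem~\ref{thm:A} therefore gives $\gamma_k(G)>0$ a.a.s. Every subsequence has a further subsequence on which $np$ is bounded or tends to infinity, so the first assertion follows.

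Now let $p=c/n$. If $c\geq1$, then $\cy(G)\to\infty$ in probability, and both bounds in \eqref{eq:sandwich} are $(1+o(1))(2\cy(G))^k/k!$.

If $c<1$, then by (R3) a.a.s.\ $\gamma_G$ is the product of the $\gamma$-polynomials of the cycles of $G$. The expected number of cycles longer than $L$ is at most $\sum_{\ell>L}c^\ell/(2\ell)$, which tends to $0$ as $L\to\infty$. The stated limit now follows from (R2).
\end{proof}

\begin{remark}
Our results concern one fixed entry at a time, and it is natural to ask how the constants grow with $k$. In particular, we do not know whether a number of disjoint cycles linear in $k$ already forces $\gamma_k>0$.
\end{remark}

\begin{thebibliography}{MHNOH}

\bibitem[ABHPS]{ABHPS} F.~Ardila, M.~Beck, S.~Ho\c{s}ten, J.~Pfeifle and K.~Seashore, \emph{Root polytopes and growth series of root lattices}, SIAM J. Discrete Math. 25 (2011), 360--378.

\bibitem[Bar]{Bar} A.~Barvinok, \emph{A Course in Convexity}, Graduate Studies in Mathematics 54, American Mathematical Society, 2002.

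\bibitem[Bih]{Bih} F.~Bihan, \emph{Irrational mixed decomposition and sharp fewnomial bounds for tropical polynomial systems}, Discrete Comput. Geom. 55 (2016), 907--933.

\bibitem[Bol]{Bol} B.~Bollob\'as, \emph{Random Graphs}, second edition, Cambridge University Press, 2001.

\bibitem[Cho]{Choi} S.~Choi, \emph{Singer vanishing and Gal's conjecture}, arXiv:2612.19833.

\bibitem[CRV]{CRV} G.~Codenotti, R.~Riccardi and L.~Venturello, \emph{The number of edges of a symmetric edge polytope}, arXiv:2512.16572.

\bibitem[DDM]{DDM} A.~D'Al\`i, E.~Delucchi and M.~Micha{\l}ek, \emph{Many faces of symmetric edge polytopes}, Electron. J. Combin. 29 (2022); arXiv:1910.05193.

\bibitem[DJKV]{DJKV} A.~D'Al\`i, M.~Juhnke-Kubitzke, D.~K\"ohne and L.~Venturello, \emph{On the gamma-vector of symmetric edge polytopes}, SIAM J. Discrete Math. 37 (2023), 487--515.

\bibitem[DHO]{DHO} R.~Davis, A.~Higashitani and H.~Ohsugi, \emph{On the Ehrhart theory of generalized symmetric edge polytopes}, arXiv:2401.03383.

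\bibitem[Fer]{Fer} L.~Ferroni, \emph{Symmetric edge polytopes are not gamma-positive}, arXiv:2607.02424.

\bibitem[Gal]{Gal} \'S.~R.~Gal, \emph{Real root conjecture fails for five- and higher-dimensional spheres}, Discrete Comput. Geom. 34 (2005), 269--284.

\bibitem[GP]{GP} J.~Gordon and F.~Petrov, \emph{Combinatorics of the Lipschitz polytope}, Arnold Math. J. 3 (2017), 205--218.

\bibitem[HJM]{HJM} A.~Higashitani, K.~Jochemko and M.~Micha{\l}ek, \emph{Arithmetic aspects of symmetric edge polytopes}, Mathematika 65 (2019), 763--784.

\bibitem[JS]{JS} K.~Jochemko and R.~Sanyal, \emph{Combinatorial mixed valuations}, Adv. Math. 319 (2017), 630--652.

\bibitem[MHNOH]{MHNOH} T.~Matsui, A.~Higashitani, Y.~Nagazawa, H.~Ohsugi and T.~Hibi, \emph{Roots of Ehrhart polynomials arising from graphs}, J. Algebraic Combin. 34 (2011), 721--749.

\bibitem[OT]{OT} H.~Ohsugi and A.~Tsuchiya, \emph{The $h^*$-polynomials of locally anti-blocking lattice polytopes and their $\gamma$-positivity}, Discrete Comput. Geom. 66 (2021), 701--722.

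\end{thebibliography}
\end{document}
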